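# A Kobayashi-Hitchin correspondence between elliptic difference modules in several variables and Dirac-type singular monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Corlette's theorem for linear elliptic difference equations in any number of variables. Semisimple difference modules on a power $E^n$ of an elliptic curve correspond to solutions of the generalized Bogomolny equations on a product of $n$ flat 3-tori, with Dirac-type singularities along subtori of codimension three. These equations are overdetermined for $n\ge2$, yet no hypothesis on Chern classes or on the poles of the module is needed. As applications, semisimplicity is preserved by restriction, and categories of semisimple modules attached to different elliptic curves are equivalent.

## 1 Introduction

By a theorem of Corlette [C], a flat bundle on a compact Kähler manifold is semisimple exactly when it carries a pluriharmonic metric. Kontsevich and Soibelman [KS] proposed a parallel theory for difference equations, in which monopoles replace harmonic bundles. In one variable this theory is known. We establish it for elliptic difference equations in any number of variables.

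We begin with the monopoles. Let $T=\mathbb R^3/\Gamma$ be an oriented flat torus and $X=T^n$, with coordinates $x^a_i$ for $1\le a\le 3$ and $1\le i\le n$. For a primitive $u\in\mathbb Z^n$ and $p\in T$, we call $Z(u,p)=\{x\mid u\cdot x=p\}$ a *hyperplane* with normal $u$. It has codimension three. An *arrangement* is a finite union of hyperplanes.

Let $(V,h)$ be a Hermitian bundle on the complement of an arrangement $Z$, with a unitary connection $\nabla$ and skew-Hermitian endomorphisms $\Phi_1,\dots,\Phi_n$. The tuple is a *monopole* if
$$
\nabla_{ai}\Phi_j=\nabla_{aj}\Phi_i,\qquad
[\nabla_{ai},\nabla_{bj}]=\sum_c\epsilon_{abc}\nabla_{ci}\Phi_j+\delta_{ab}[\Phi_i,\Phi_j].\tag{1.1}
$$
It is of *Dirac type* if $|\Phi|=O(d(x,Z)^{-1})$. For $n=1$ these are the Bogomolny equation and the usual Dirac singularities [MY]. In general, (1.1) is the equation for hyperholomorphic connections on $\mathbb H^n$, reduced by $n$ translations. A morphism of monopoles is a bundle map, defined outside an arrangement, that commutes with $\nabla$ and $\Phi$.

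We turn to the algebraic objects. Write $\mathbb R^3=\mathbb R_t\times\mathbb C_z$, where the $t$-axis meets $\Gamma$ only in $0$. Choose a basis $\gamma_1,\gamma_2,\gamma_3$ of $\Gamma$ and a linear form $s$ with $s(\gamma_1)=s(\gamma_2)=0$, $s(\gamma_3)=1$ and $\partial_ts>0$. Set $E=\mathbb C/\langle z(\gamma_1),z(\gamma_2)\rangle$ and $\eta=z(\gamma_3)\in E$. Then $\eta$ has infinite order, every such pair $(E,\eta)$ occurs, and
$$X=(\mathbb R^n\times E^n)/\mathbb Z^n,\qquad m\cdot(s,z)=(s+m,z+m\eta).$$
The group $\mathbb Z^n$ acts on $K=\mathbb C(E^n)$ by $\tau_mf(z)=f(z-m\eta)$. A *difference module* is a finite-dimensional $K$-vector space with a semilinear action $\tau$ of $\mathbb Z^n$. Equivalently, it is a compatible system $f(z+\eta e_i)=A_i(z)f(z)$ with $A_i\in GL_r(K)$, up to gauge transformations.

Fix a homomorphism of abstract groups $\ell:E\to\mathbb R$ with $\ell(\eta)=1$, and set $\Lambda=\{[\ell(c),c]\mid c\in E\}\subset T$. This choice plays the role of the choice of a strip for the residues in Deligne's canonical extension. A *$\Lambda$-arrangement* is an arrangement of hyperplanes $Z(u,p)$ with $p\in\Lambda$. Parallel transport for the operators $\nabla_{t_i}-\sqrt{-1}\Phi_i$ attaches a difference module to each Dirac-type monopole (Section 3.2). Our main theorem is as follows.

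**Theorem 1.1 (Theorem 3.8).** *For every $n$, this construction is an equivalence of tensor categories from Dirac-type monopoles on $X$, singular along $\Lambda$-arrangements, to semisimple difference modules on $E^n$.*

Every Dirac-type monopole on $X$ falls under the theorem for a suitable choice of the $t$-axis and of $\ell$. The theorem also has two purely algebraic consequences.

- A semisimple module stays semisimple on every translate of $E\otimes N$, for $N\subset\mathbb Z^n$ saturated, that is not contained in its singular locus (Corollary 3.9).
- Rotating the $t$-axis changes $(E,\eta)$ but not the monopoles. This gives equivalences between categories of semisimple modules on different elliptic curves (Corollary 3.10).

There are two difficulties when $n\geq2$: the system (1.1) is overdetermined, and the singular hyperplanes may meet in an arbitrary way. We solve the ordinary Bogomolny equation on the 3-tori parallel to a vector $v\in\mathbb Z^n$, and prove that the resulting metric does not depend on $v$. The comparison of two directions takes place on 6-dimensional slices, where the obstruction is a characteristic number. An Abel-type argument shows that this number always vanishes.

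Section 2 contains the algebraic preparations and the local analysis. Section 3 contains the proof of the theorem and its corollaries.

### Comparison with previous studies

Charbonneau and Hurtubise [CH] proved the Kobayashi-Hitchin correspondence for singular monopoles on the product of a circle and a Riemann surface. Yoshino [Y] extended it to 3-folds fibered over orbifold Riemann surfaces. We use his language of mini-holomorphic bundles, flat lifts and admissible metrics.

Mochizuki treated additive, multiplicative and elliptic difference modules in one variable [M2, M3]. The case $n=1$ of Theorem 1.1 is contained in [M3], where the statement is attributed to [KS]. To our knowledge no such correspondence was known for $n\ge2$. We do not treat additive or multiplicative modules in several variables.

The abelian case of (1.1) goes back to Pedersen and Poon [PP]. Cecotti, Gaiotto and Vafa [CGV] found that generalized monopoles on $T^{3n}$ describe the vacua of four-dimensional supersymmetric theories.

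Several ideas below have earlier models. Verbitsky [V] showed that a stable bundle on a compact hyperkähler manifold is hyperholomorphic if $c_1$ and $c_2$ are $SU(2)$-invariant; our Chern–Weil argument is a singular version of his. Reduction to two variables, combined with a perturbation of parabolic weights, is Mochizuki's strategy for tame harmonic bundles [M1]. That the poles of a compatible rational difference system lie on hyperplanes is due to Ore and Sato in rank one and to Sabbah [Sa] in general. The use of the Hopf fibration is due to Kronheimer [Kr].

## 2 Preliminaries

For a saturated sublattice $N\subset\mathbb Z^n$, a *slice* is a translate of $T\otimes N$ in $X$. If $N=\mathbb Zv$, we call it a *$v$-fiber* and identify it with $T$. *Very general* means outside a countable union of proper subvarieties. The letter $r$ denotes the rank, and $\perp$ denotes the trace-free part.

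### 2.1 Mini-holomorphic bundles and the monopole equation

A function is *mini-holomorphic* if it is independent of the $t_i$ and holomorphic in the $z_i$. A mini-holomorphic bundle on $U\subset X$ is a bundle with such transition functions. Its *flat lift* is its pullback to $U\times(S^1)^n$. This is a holomorphic bundle for the coordinates $z_i$ and $w_i=t_i+\sqrt{-1}\theta_i$.

Let $h$ be a metric, with Gram matrix $H$ in a mini-holomorphic frame. It determines $\Phi$ and a unitary connection $\nabla$ by
$$\sqrt{-1}\Phi_i=H^{-1}\partial_{w_i}H,\qquad \nabla_{t_i}=\partial_{t_i}+\sqrt{-1}\Phi_i,\qquad\nabla_{\bar z_i}=\partial_{\bar z_i}.$$
Set $F_{\alpha\bar\beta}=\partial_{\bar\beta}(H^{-1}\partial_\alpha H)$ and
$$\mu_{ij}=F_{z_i\bar z_j}+F_{w_j\bar w_i},\qquad \nu_{ij}=F_{z_i\bar w_j}-F_{z_j\bar w_i},\qquad\sigma(h)=(\mu,\nu).$$
Then $\mu_{ij}^*=\mu_{ji}$, and $\sigma$ transforms as a tensor under $GL_n(\mathbb R)$.

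Writing out (1.1) shows that it is equivalent to two conditions. First, the operators $\nabla_{t_i}-\sqrt{-1}\Phi_i$ and $\nabla_{\bar z_i}$ commute, and so define a mini-holomorphic structure. Second, $\sigma(h)=0$.

For $v\in\mathbb R^n$ set $\Phi_v=\sum v_i\Phi_i$, $\mu_v=\sum v_iv_j\mu_{ij}$, and
$$\bar D_v=\Big(\sum v_i\partial_{\bar z_i},\sum v_i\partial_{\bar w_i}\Big),\qquad \Delta_v=\sum v_iv_j(\partial_{z_i}\partial_{\bar z_j}+\partial_{w_i}\partial_{\bar w_j}).$$
Thus $\mu_v=0$ is the Bogomolny equation along the $v$-fibers, and $4\Delta_v$ is their Laplacian.

For two metrics $k,h$ set
$$B=k^{-1}h,\qquad\Pi=B/\operatorname{tr}B,\qquad\delta(k,h)=\log(\operatorname{tr}B/r)-\tfrac1r\log\det B\ \ge0 .$$
The function $\delta$ measures the distance between the conformal classes of $k$ and $h$.

**Lemma 2.1.** *We have $\Delta_v\delta\ge|\bar D_v\Pi|_k^2+\operatorname{tr}\big(\Pi(\mu_v^\perp(h)-\mu_v^\perp(k))\big)$. The last term is at least $-|\mu_v^\perp(h)|_h-|\mu_v^\perp(k)|_k$.*

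*Proof.* Let $D'$ be the $(1,0)$-part of the Chern connection of $k$ in the directions of $v$. Then $\mu_v(h)-\mu_v(k)=\bar D_v(B^{-1}D'B)$. Taking the trace, with and without a factor $B$, gives
$$\Delta_v\delta=\operatorname{tr}(\bar D_v\Pi\cdot\Pi^{-1}D'\Pi)+\operatorname{tr}\big(\Pi(\mu_v^\perp(h)-\mu_v^\perp(k))\big).$$
Now use that $\Pi$ is positive of trace one and self-adjoint for both metrics. ∎

The same computation applies to the Hermite-Einstein operator of any Hermitian manifold.

### 2.2 The boundary value problem and removable singularities

We use two known facts about the equation
$$\sum g^{\alpha\bar\beta}\partial_{\bar\beta}(H^{-1}\partial_\alpha H)=0\tag{2.1}$$
for a smooth Hermitian metric $g$.

(A) On a compact connected Hermitian manifold with nonempty boundary, (2.1) has a unique solution with prescribed smooth boundary values. See [Do] for the Kähler case and [Zh] in general.

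(B) Solutions for which $H$ and $H^{-1}$ are uniformly bounded are locally bounded in $C^\infty$, uniformly for $g$ in a $C^\infty$-compact family. This is the rescaling argument of [Do]; see also [Y, §2.2].

**Lemma 2.2.** *Let $P$ be a closed subset of a domain in $\mathbb C^m$, contained in countably many submanifolds of real codimension at least two. A bounded solution $H$ of (2.1) outside $P$ with $\det H=1$ extends smoothly across $P$.*

*Proof.* Take a small ball. Approximate $H$ almost everywhere on its boundary by uniformly bounded smooth data of determinant one. Let $H_j$ be the corresponding solutions from (A). They have determinant one and are uniformly bounded, by the maximum principle.

The function $\delta(H,H_j)$ is a bounded subsolution outside the polar set $P$. It is therefore bounded by the Poisson integral of its boundary values, which tends to zero. By (B), a subsequence of the $H_j$ converges to a smooth extension of $H$. ∎

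### 2.3 Canonical lattices

A *lattice* in a difference module $M$ is a reflexive coherent sheaf $\mathcal F$ on $E^n$ with generic fiber $M$. It is determined by its localizations $\mathcal F_D$ at the prime divisors $D$. These can be changed arbitrarily at finitely many $D$.

Set $D(u,c)=\{z\mid u\cdot z=c\}$. The preimage of an arrangement $Z$ in $\mathbb R^n\times E^n$ is a locally finite union of products $\{u\cdot s=\beta\}\times D(u,c)$. We call $\{u\cdot s=\beta\}$ a *wall for* $D(u,c)$. For a $\Lambda$-arrangement we always have $\beta=\ell(c)$.

**Definition 2.3.** A *family* with singularities on $Z$ consists of lattices $\mathcal E_s$ in $M$, for $s$ outside the walls, with two properties:

- $\tau_m\mathcal E_s=\mathcal E_{s+m}$ for all $m\in\mathbb Z^n$;
- $(\mathcal E_s)_D=(\mathcal E_{s'})_D$ unless a wall for $D$ separates $s$ from $s'$.

The family is *canonical* if $Z$ is a $\Lambda$-arrangement.

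If the $\mathcal E_s$ are locally free, they glue to a mini-holomorphic bundle $V$ on $X\setminus Z$.

**Proposition 2.4.** *Every difference module has a unique canonical family. It is functorial and compatible with tensor operations, and its members are locally free.*

*Proof.* Take any lattice $\mathcal F$, and let $\mathcal B$ be the finite set of divisors at which $\mathcal F$ differs from some $\tau_{\pm e_i}\mathcal F$. For a prime divisor $D$ set
$$L_D(m)=\tau_m(\mathcal F_{D-m\eta}),\qquad m\in\mathbb Z^n.$$
Then $L_D(m\pm e_i)=L_D(m)$ unless $D-m\eta\in\mathcal B$. The exceptional $m$ lie in finitely many cosets of the stabilizer of $D$ in $\mathbb Z^n$. They are therefore within bounded distance of its real span $W_D$.

Since $\mathbb Z^n\eta$ is Zariski dense, $W_D\ne\mathbb R^n$. There are two cases.

- If $\operatorname{codim}W_D\ge2$, the complement of a tube around $W_D$ is connected. So $L_D(m)$ takes a single value $L_D$ far from $W_D$.
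- If $W_D=u^\perp$ with $u$ primitive, then $D$ is invariant under $E\otimes(u^\perp\cap\mathbb Z^n)$, so $D=D(u,c)$. In this case $L_D(m)$ takes a value $L_D^\pm$ for $\pm u\cdot m\gg0$.

Define $(\mathcal E_s)_D$ to be $L_D$ in the first case. In the second, define it to be $L_D^\pm$ according to the sign of $u\cdot s-\ell(c)$. This definition is equivariant because $\ell(\eta)=1$.

We check that $(\mathcal E_s)_D=\mathcal F_D$ for all but finitely many $D$. This is clear outside the orbits of $\mathcal B$. If $D=D_0+m\eta$ with $m$ far from $W_{D_0}$, then $\mathcal F_D=\tau_mL_{D_0}(-m)$ is a limit value. In the second case its sign is that of $-u\cdot m$, which is the sign of $u\cdot s-\ell(c)$. So $\mathcal E_s$ is a lattice, and we have a canonical family.

Changing $\mathcal F$ at finitely many divisors does not change the limit values. This gives functoriality and compatibility with tensor operations. It also gives uniqueness, on taking for $\mathcal F$ a member of a given canonical family.

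Finally fix $z$. The walls for the divisors through $z$ all pass through $\ell(z)\in\mathbb R^n$. Hence the stalk $(\mathcal E_{s'})_z$ is constant for $s'$ in an open cone with vertex $\ell(z)$ containing $s$. For $s+m$ in this cone,
$$(\mathcal E_s)_{z-m\eta}\cong(\mathcal E_{s+m})_z=(\mathcal E_s)_z .$$
Such points $z-m\eta$ are Zariski dense, and $\mathcal E_s$ is generically free. So it is free at $z$. ∎

We call $D(u,c)$ *essential* if $L_D^+\ne L_D^-$. This notion does not depend on $\ell$. The essential divisors form finitely many orbits and define the smallest possible arrangement $Z(M)$.

Suppose $z+E\otimes N$ lies in no essential divisor. Then the restrictions of the $\mathcal E_s$ to it have a common generic fiber, which is a difference module in $\operatorname{rank}N$ variables. We call it the *restriction* of $M$. If $z+E\otimes N$ lies in no translate by $\mathbb Z^n\eta$ of a pole of the $A_i^{\pm1}$, the restriction is obtained by substituting into the matrices.

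The slice through a point $[\ell(z),z]$ is called *canonical*. On a canonical slice the restricted family is again canonical.

The next lemma is the reason that no hypothesis on Chern classes is needed.

**Lemma 2.5.** *The canonical family satisfies $\int_{[0,1]^n}\deg\operatorname{ch}_n(\mathcal E_s)\,ds=0$.*

*Proof.* Regard $\operatorname{ch}_n(\mathcal E_s)$ as an element of $CH_0(E^n)_{\mathbb Q}$, and let $d(s)$ be its degree. Compose the summation map $CH_0(E^n)\to E^n$ with $\ell$, and let $\alpha(s)\in\mathbb R^n$ be the image of $\operatorname{ch}_n(\mathcal E_s)$. By equivariance,
$$d(s+m)=d(s),\qquad\alpha(s+m)=\alpha(s)+d(s)m.$$
So the vector field $\alpha(s)-d(s)s$ is periodic.

Across a wall $\{u\cdot s=\beta\}$, the class of $\mathcal E_s$ changes by classes supported on divisors $D(u,c)$ with $\ell(c)=\beta$. By Grothendieck–Riemann–Roch, $\operatorname{ch}_n$ changes by a zero-cycle supported on these divisors. The jump of $u\cdot\alpha$ is therefore $\beta$ times the jump of $d$.

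Thus the normal component of $\alpha(s)-d(s)s$ is continuous across each wall. Its divergence as a distribution is $-n\,d(s)$, and the divergence of a periodic field has mean zero. ∎

### 2.4 Restriction to elliptic curves

An integer matrix $\phi$ with $\det\phi\neq0$ defines finite coverings of $E^n$ and of $X$. It also defines a pullback $\phi^*M$, on which $\tau_m$ acts through $\tau_{\phi m}$. The pullback of the canonical family is canonical. We call $M$ *strongly simple* if every $\phi^*M$ is simple.

A primitive vector $v$ is *good* if it is orthogonal to no normal of $Z(M)$, and the restriction of $M$ to $z+Ev$ is simple for very general $z$.

**Lemma 2.6.** *If $M$ is strongly simple, all primitive vectors outside finitely many proper subspaces are good.*

*Proof.* Let $k=K^{\tau_v}$ be the function field of $E^n/Ev$. The socle of $M$ for the single operator $\tau_v$ is stable under $\mathbb Z^n$. So $M$ is $\tau_v$-semisimple, and by Galois descent so is $M\otimes_k\bar k$.

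Suppose that the trace-free endomorphisms $\operatorname{End}_0M$ contain no nonzero $\tau_v$-invariant element. Then $M\otimes_k\bar k$ has only scalar endomorphisms, so it is simple. All the data are defined over a countable subfield of $\mathbb C$. The fiber over a very general point is therefore identified with $M\otimes_k\bar k$ by a field isomorphism $\mathbb C\cong\bar k$, and it is simple too.

Call a module *$v$-trivial* if it is spanned by $\tau_v$-invariant vectors. Submodules inherit this property. For each of the remaining $v$, the module $\operatorname{End}_0M$ contains a simple $v$-trivial submodule. There are finitely many isomorphism classes of simple submodules. If the lemma fails, one of them, $S$, is thus $v_i$-trivial for independent vectors $v_1,\dots,v_n$.

Let $\phi=(v_1,\dots,v_n)$. Then $\phi^*S$ is $e_i$-trivial for every $i$. In a $\tau_{e_1}$-invariant basis, the matrices of the other $\tau_{e_j}$ do not depend on $z_1$. Specializing $z_1$ in a $\tau_{e_j}$-invariant basis shows that the module in $z_2,\dots,z_n$ defined by these matrices is still $e_j$-trivial.

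By induction, $\phi^*S$ has a nonzero invariant vector. This is a trace-free endomorphism of the simple module $\phi^*M$, which contradicts Schur's lemma. ∎

### 2.5 The Hopf fibration and admissible metrics

Let $V$ be the bundle of a locally free family with singularities on $Z$. Suppose the hyperplanes through a point $x$ have independent normals. After a linear change of $\mathbb R^n$ and a translation, they are $\{(t_i,z_i)=0\}$ for $i\le q$.

We call $x$ *split* if there are local meromorphic sections $m_1,\dots,m_r$ and integers $k_{ij}$ with the following property. For each $I\subset\{1,\dots,q\}$, the sections $m_j\prod_{i\in I}z_i^{k_{ij}}$ form a frame of the lattice on the side where exactly the $t_i$ with $i\in I$ are positive. A family is *split* if all points are. By the elementary divisor theorem, every family in one variable is split. In any dimension, a general point of each hyperplane is split.

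At a split point we introduce the *Hopf chart*. For $i\le q$ its coordinates are $a_i,b_i$, where
$$z_i=a_ib_i,\qquad t_i=\tfrac12(|a_i|^2-|b_i|^2),\qquad R_i=|(t_i,z_i)|=\tfrac12(|a_i|^2+|b_i|^2).$$
For $i>q$ we keep $w_i,z_i$ and set $R_i=1$. The frame $\tilde m_j=m_j\prod_ib_i^{k_{ij}}$ extends the pullback of $V$ over the chart. By Hartogs' theorem the extension is unique.

**Definition 2.7.** A metric on $V$ is *admissible* if it extends to a smooth metric in the Hopf charts.

Admissible metrics can be patched by partitions of unity. By [MY, Theorem 1.1], a monopole in one variable is of Dirac type if and only if its metric is admissible.

Now let $n\le2$, and let the family be split, with hyperplanes $Z(u_\lambda,p_\lambda)$. Fix a smooth function $\psi\ge0$ on $T\setminus\{0\}$ that equals $|y|^{-1}$ near $0$. Set
$$G=1+\sum_\lambda\psi(u_\lambda\cdot x-p_\lambda)\,u_\lambda u_\lambda^{\mathsf T},\qquad\varrho=\det G,\qquad\mathcal M(h)=\varrho\sum (G^{-1})^{ij}\mu_{ij}(h).$$
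For $n=1$ we have $\mathcal M=\mu_{11}$. For $n=2$ the adjugate $\varrho G^{-1}$ is linear in $G$. In both cases there is a finite expansion
$$\mathcal M=\sum_v\psi_v\,\mu_v ,\tag{2.2}$$
in which $\psi_v\ge0$ is constant along the $v$-fibers, and $\psi_{e_i}\ge1$. We set $\mathcal L=\sum\psi_v\Delta_v$.

**Lemma 2.8.** *The following hold in each Hopf chart.*

(i) *For an admissible metric, $2\sqrt{-1}R_i\Phi_i=\operatorname{diag}(k_{ij})_j+o(1)$ for $i\le q$. Moreover, for all $i,j$,*
$$\Phi_i=O(R_i^{-1}),\qquad F_{\alpha\bar\beta}=O(R_i^{-1}R_j^{-1})\quad(\alpha\in\{z_i,w_i\},\ \beta\in\{z_j,w_j\}).$$

(ii) *The expression $\varrho^{-1}\mathcal M(h)$ is the left side of (2.1) for a smooth Hermitian metric $g$ on the chart. The measure $\varrho\,dx$ is the push-forward of a smooth positive density.*

*Proof.* On functions pulled back from $X$,
$$\begin{pmatrix}\partial_{\bar a_i}\\ \partial_{\bar b_i}\end{pmatrix}=Q_i\begin{pmatrix}\partial_{\bar w_i}\\ \partial_{\bar z_i}\end{pmatrix},\qquad Q_i=\begin{pmatrix}a_i&\bar b_i\\-b_i&\bar a_i\end{pmatrix},\qquad Q_iQ_i^*=2R_i .$$
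Put $Q_i=1$ for $i>q$. We have $2R_i\partial_{w_i}=a_i\partial_{a_i}-b_i\partial_{b_i}$, which gives the statements on $\Phi_i$.

The $2\times2$ blocks of the curvature in the chart are $\bar Q_iF^{(ij)}Q_j^{\mathsf T}$, with an extra term $\sqrt{-1}\Phi_i\operatorname{diag}(1,-1)$ when $i=j\le q$. This gives the estimate on $F$.

The extra term is trace-free, so it does not contribute to $\mathcal M$. Hence $\varrho^{-1}\mathcal M$ has the form (2.1), with coefficient blocks $(G^{-1})^{ij}(\bar Q_iQ_j^{\mathsf T})^{-1}$.

In the chart, $G=\operatorname{diag}(R_i^{-1})+(\text{smooth})$. It follows that $\varrho\prod R_i$ and $(G^{-1})^{ii}/R_i$ are smooth and positive, and that $(G^{-1})^{12}/R_1R_2$ is smooth. So the coefficient blocks are smooth. The diagonal ones are positive, and the others vanish where $R_1R_2=0$. This proves that $g$ is smooth and positive.

Finally, the Hopf map pushes Lebesgue measure forward to a multiple of $R_i^{-1}dx_i$. ∎

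### 2.6 Perturbation in two variables

The canonical family need not be split. In two variables we can approximate it by split families.

**Lemma 2.9.** *Let $n=2$. For small $\varepsilon>0$ there is a split family $\mathcal E^\varepsilon_s$ in $M$ with the following properties.*

(i) *Each wall for an essential divisor $D$ is replaced by a fixed number of parallel walls at distance $O(\varepsilon)$. Outside these walls the localization at $D$ is unchanged. Between them it runs through a fixed chain of lattices.*

(ii) *The integrals of $\deg\operatorname{ch}_2(\mathcal E^\varepsilon_s)$ and $\deg\operatorname{ch}_2(\det\mathcal E_s^\varepsilon)$ over $[0,1]^2$ are $O(\varepsilon)$.*

*Proof.* Let $\varpi$ be a uniformizer at an essential divisor $D=D(u,c)$. Join $L_D^-$ to $L_D^-+L_D^+$ by the lattices $L_D^-+(L_D^+\cap\varpi^{-j}L_D^-)$. Join $L_D^+$ to the same sum in the same way. We obtain an equivariant chain from $L_D^-$ to $L_D^+$, in which consecutive lattices are nested with quotient killed by $\varpi$.

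Place the $j$-th step on the wall $u\cdot s=\ell(c)+\varepsilon\kappa_{D,j}$. Here the $\kappa_{D,j}$ increase with $j$, depend only on the orbit of $D$, and are linearly independent over $\mathbb Q$. For small $\varepsilon$, no three of the resulting hyperplanes meet. The lattices are reflexive sheaves on a surface, so they are locally free.

Consider a point on two hyperplanes, with divisors $D_1,D_2$. Let $\mathcal F$ be the largest of the four adjacent lattices. Modifying along $D_i$ gives the subsheaf of sections whose restriction to $D_i$ lies in a certain subbundle $S_i\subset\mathcal F|_{D_i}$. The fourth lattice is the intersection of these two subsheaves.

Choose a basis of the fiber at the crossing that is adapted to both $S_1$ and $S_2$. Extend it along each $D_i$ compatibly with $S_i$, and then extend it to the surface. This frame shows that the point is split. A point on one hyperplane is treated in the same way.

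For $s\in[0,1]^2$, only finitely many sheaves $\mathcal E^\varepsilon_s$ occur as $s$ and $\varepsilon$ vary. They equal $\mathcal E_s$ outside a set of measure $O(\varepsilon)$. So (ii) follows from Lemma 2.5, applied to $M$ and to $\det M$. ∎

Let $\mathcal G\ge0$ be a Green function of $T$ with $\mathcal G(y)\sim|y|^{-1}$. For a short segment $I\subset T$ in the $t$-direction, let $U_I$ be the convolution of $\mathcal G$ with the length measure of $I$. Then $\|U_I\|_{L^1}=O(|I|)$, and outside $I$ the Laplacian of $U_I$ is a constant of size $O(|I|)$. Near $I$,
$$U_I=\log\frac{R_+-t_+}{R_--t_-}+(\text{smooth}),\tag{2.3}$$
where $t_\pm$ and $R_\pm$ are the height and the distance measured from the upper and lower ends of $I$.

## 3 The K-H correspondence for elliptic difference modules

### 3.1 A Chern–Weil formula and the case of rank one

Set
$$\operatorname{Pf}(\sigma)=\begin{cases}\operatorname{tr}\mu_{11}&(n=1),\\ \operatorname{tr}(\mu_{11}\mu_{22}-\mu_{12}\mu_{21}-\nu_{12}\nu_{12}^*)&(n=2).\end{cases}$$
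This expression is invariant under $SL_n(\mathbb R)$.

**Proposition 3.1.** *Let $n\le2$. There is a constant $\kappa$, depending only on $T$ and its coordinates, such that for every split family and every admissible metric,*
$$\int_X\operatorname{Pf}(\sigma(h))\,dx=\kappa\int_{[0,1]^n}\deg\operatorname{ch}_n(\mathcal E_s)\,ds .$$

*Proof.* Let $\mathbf F$ be the curvature of the flat lift and $\Xi=\operatorname{tr}\mathbf F^n$. The tangent space of the flat lift is $W=\mathbb R^4\otimes\mathbb R^n$. Let $\mathcal I$ be the space of $SL_n$-invariant elements of $\bigwedge^{2n}W_{\mathbb C}$.

First, $\operatorname{Pf}(\sigma)=\Xi(\xi_0)$ for a fixed $\xi_0\in\mathcal I$. This is clear for $n=1$. For $n=2$, the components of $\Xi$ are, up to a constant,
$$[\alpha\gamma|\beta\delta]=\operatorname{tr}(F_{\alpha\bar\beta}F_{\gamma\bar\delta}-F_{\alpha\bar\delta}F_{\gamma\bar\beta}),$$
and expanding gives
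$$\operatorname{Pf}(\sigma)=[z_1z_2|z_1z_2]+[w_1w_2|w_1w_2]-\sum\epsilon^{ik}\epsilon^{jl}[z_iw_j|z_lw_k].$$

In any basis of $\mathbb R^n$, each term of an element $\xi\in\mathcal I$ has exactly two factors from each copy of $\mathbb R^4$. By Lemma 2.8, $\Xi(\xi)=O(\prod R_i^{-2})$, which is integrable. Put $I(\xi)=\int_X\Xi(\xi)\,dx$.

Suppose $\xi\in\mathcal I$ lies in the ideal generated by the $\partial_{\theta_i}$. By complete reducibility we can write $\xi=\sum\partial_{\theta_i}\wedge\xi_i$ with $\sum e_i\otimes\xi_i$ invariant. The Bianchi identity gives
$$\iota_{\partial_{\theta_i}}\Xi=\pm n\,d\operatorname{tr}(\Phi_i\mathbf F^{n-1}).$$
So $\Xi(\xi)$ is the divergence of a vector field on $X\setminus Z$. Count indices as before, in the coordinates of a Hopf chart. The component of this field along the $i$-th copy of $\mathbb R^3$ is $O(R_i^{-1}\prod_{j\ne i}R_j^{-2})$. Cutting off at distance $\rho$ from each hyperplane produces an error $O(\rho)$. Hence $I(\xi)=0$.

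The form $\Xi$ has type $(n,n)$, so it is invariant under the complex structure. This structure commutes with $SL_n$ and exchanges $\partial_{\theta_i}$ and $\partial_{t_i}$ up to sign. Hence $I$ also vanishes on the invariants in the ideal generated by the $\partial_{t_i}$.

It follows that $I$ factors through the one-dimensional space of top-degree multivectors in the $z$-directions. This space is spanned by the image of the multivector $\xi_1\in\mathcal I$ tangent to $\{s\}\times E^n$. By Fubini's theorem and the Chern–Weil formula on $\{s\}\times E^n$, the number $I(\xi_1)$ is a fixed multiple of $\int\deg\operatorname{ch}_n(\mathcal E_s)\,ds$. ∎

Now let $n$ be arbitrary and let $M$ have rank one. Along the divisor of the hyperplane $Z_\lambda$, write $L^+=\varpi^{k_\lambda}L^-$. Let $t_\lambda$ and $R_\lambda$ be the height and the norm of $u_\lambda\cdot x-p_\lambda$. Near any point, let $m$ generate the invertible sheaf that has localization $L^-$ along each hyperplane through the point. We consider metrics that are locally of the form
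$$|m|^2=e^f\prod_\lambda(R_\lambda-t_\lambda)^{-k_\lambda},\qquad f\text{ smooth}.\tag{3.1}$$
They are admissible at split points, and they satisfy $|\Phi|=O(d(x,Z)^{-1})$.

**Proposition 3.2.** *Every module of rank one has a metric of the form (3.1) with $\sigma=0$.*

*Proof.* Metrics of the form (3.1) exist by a partition of unity. The function $\log(R-t)$ is harmonic on $\mathbb R^3$, so $\sigma$ is locally equal to $\sigma(e^f)$. In particular it is smooth on $X$.

Multiplying by a global function, we can make $\sum\mu_{ii}$ constant. The second derivatives of the local functions $f$ are then harmonic. So the entries of $\sigma$ are harmonic functions on $X$, and hence constant.

Let $v$ be primitive and orthogonal to no normal of $Z$. On a canonical $v$-fiber, Proposition 3.1 and Lemma 2.5 give $\mu_v=0$. Hence $\mu_v=0$ for all $v\in\mathbb R^n$.

Next take a canonical slice spanned by two such vectors, and perturb its family by Lemma 2.9. By (2.3), we obtain an admissible metric for the perturbed family on multiplying by a fixed number of factors $\exp(\pm U_I(u\cdot x))$ with $|I|=O(\varepsilon)$. This changes $\sigma$ by a constant of size $O(\varepsilon)$.

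Proposition 3.1 now shows that $\operatorname{Pf}(\sigma)=O(\varepsilon)$ on the slice, so $\operatorname{Pf}(\sigma)=0$. Since $\mu_{11}=0$, we conclude that $\mu_{12}=\nu_{12}=0$. Thus $\sigma=0$. ∎

### 3.2 The difference module of a monopole

Consider a Dirac-type monopole that is singular along a $\Lambda$-arrangement $Z$. For $s$ outside the walls, its mini-holomorphic bundle restricts to a holomorphic, hence algebraic, bundle $\mathcal E_s$ on $\{s\}\times E^n$.

Transport in the $t$-directions gives an isomorphism from $\mathcal E_s$ to $\mathcal E_{s'}$ outside the divisors whose walls separate $s$ from $s'$. At distance $\rho$ from these divisors, the integral of $|\Phi|$ along the segment is $O(\log\rho^{-1})$. So the isomorphism and its inverse are meromorphic.

The $\mathcal E_s$ therefore have a common generic fiber $M$, on which $\mathbb Z^n$ acts. They form the canonical family of $M$. This defines the functor of Theorem 1.1, which is compatible with tensor operations.

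**Proposition 3.3.** *The functor is fully faithful, and $M$ is semisimple.*

*Proof.* Let $f\in M$ be invariant. By the functoriality in Proposition 2.4, it defines a mini-holomorphic section of $V$ on $X\setminus Z$.

Take a $v$-fiber, where $v$ is orthogonal to no normal of $Z$. The metric is admissible on it by [MY]. So $f$ is bounded on the fiber, by Hartogs' theorem in the Hopf charts. Since $\mu_v=0$, we have $\Delta_v|f|^2=|D'f|^2$. Hence $|f|$ is constant on the fiber and $D'f=0$.

As $v$ varies, this gives $\nabla f=0$ and $\Phi f=0$. Applying this to $\operatorname{Hom}$ of two monopoles proves full faithfulness.

Let $M'\subset M$ be a submodule of rank $q$. By Proposition 3.2, $\det M'$ comes from a monopole. So $\det M'\to\bigwedge^qM$ is a morphism of monopoles. Therefore $M'$ defines a subbundle preserved by $\nabla$ and $\Phi$. Its orthogonal complement gives a complementary submodule. ∎

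### 3.3 Hermite-Einstein metrics in one and two variables

**Proposition 3.4.** *Let $n\le2$ and let $M$ be simple. Every split family in $M$ has an admissible metric $h$ with $\mathcal M(h)^\perp=0$.*

*Proof.* We follow Uhlenbeck–Yau [UY] and Simpson [Si]. Fix an admissible metric $h_0$. By Lemma 2.8, $|\mathcal M(h_0)|\le C\varrho$.

Exhaust $X\setminus Z$ by compact connected domains $X_j$ with smooth boundary. Apply (A) on the flat lift of $X_j$, with boundary value $h_0$. By uniqueness the solution is invariant in the $\theta$-directions. After a conformal change we obtain metrics $h_j=h_0e^{S_j}$ with
$$\mathcal M(h_j)^\perp=0,\qquad\operatorname{tr}S_j=0,\qquad S_j|_{\partial X_j}=0 .$$
Extend $S_j$ by zero.

By Lemma 2.1 and (2.2), the nonnegative function $\delta_j=\delta(h_0,h_j)$ satisfies $\mathcal L\delta_j\ge-C\varrho$ weakly on $X$. The local maximum principle in finitely many Hopf charts then gives
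$$\sup|S_j|\le C\Big(1+\int_X|S_j|\varrho\,dx\Big).\tag{3.2}$$

Suppose that $l_j=\sup|S_j|\to\infty$. Let $\Psi(x,y)=(e^{y-x}-1)/(y-x)$ act on endomorphisms through the eigenvalues of $S_j$. We have the standard identity
$$\operatorname{tr}\big(S_j(\mu_v(h_j)-\mu_v(h_0))\big)=\tfrac12\Delta_v|S_j|^2-\langle\Psi(S_j)\bar D_vS_j,\bar D_vS_j\rangle .$$
Multiply it by $\psi_v$, which is constant along the $v$-fibers, then sum over $v$ and integrate. For $f_j=S_j/l_j$ we obtain
$$\sum_i\int_X\langle l_j\Psi(l_jf_j)\bar D_{e_i}f_j,\bar D_{e_i}f_j\rangle\,dx\le C .$$

The function $l\Psi(lx,ly)$ increases with $l$. Its limit is $(x-y)^{-1}$ for $x>y$ and $+\infty$ otherwise. By the argument of [Si, Lemmas 5.4–5.6], a subsequence of the $f_j$ converges almost everywhere, and weakly in $L^2_{1,\mathrm{loc}}$, to a trace-free endomorphism $f$ with constant eigenvalues. The projections to the sums of its lowest eigenspaces are weakly holomorphic. By (3.2) and dominated convergence, $f\neq0$.

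By the regularity theorem of [UY], such a projection defines a coherent subsheaf of the flat lift, of rank strictly between $0$ and $r$. It is invariant in the $\theta$-directions, and hence in the $t$-directions. Its restrictions to the projective varieties $\{s\}\times E^n$ are algebraic, and they define a proper submodule of $M$. This is a contradiction.

So the $S_j$ are uniformly bounded. By (B), a subsequence converges to a solution $h$ that is mutually bounded with $h_0$ and has the same determinant. In a Hopf chart, the Gram matrix of $h$, normalized to have determinant one, is a bounded solution of (2.1) by Lemma 2.8. By Lemma 2.2, $h$ is admissible. ∎

### 3.4 Comparison of the fiberwise solutions

In this subsection $n$ is arbitrary and $M$ is strongly simple. Let $V$ be the bundle of its canonical family and $Z=Z(M)$. Let $h_{\det}$ be the metric on $\det V$ given by Proposition 3.2. A monopole is *irreducible* if its only endomorphisms are scalars.

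**Lemma 3.5.** *Let $v$ be good. There are an open set $X_v\subset X\setminus Z$ and a smooth metric $h_v$ on $V|_{X_v}$ with the following properties.*

(i) *The set $X_v$ is the complement of $Z$ in a union of $v$-fibers. These fibers meet $Z$ only in split points lying on a single hyperplane.*

(ii) *The set $X_v$ contains the image of $\mathbb R^n\times\{z\}$ for very general $z$.*

(iii) *We have $\det h_v=h_{\det}$, and on each of these fibers $h_v$ is an admissible irreducible monopole.*

*Proof.* Consider the fibers that meet $Z$ as in (i) and carry an admissible irreducible monopole with determinant $h_{\det}$. On such a fiber the solution is unique. Indeed, for a second solution the function $\delta$ is bounded and subharmonic. Lemma 2.1 then gives $\bar D_v\Pi=0$. Since $\Pi$ is self-adjoint, it is an endomorphism of the monopole, and hence scalar.

These fibers form an open set, on which the solution depends smoothly on the fiber. To see this, choose the Hopf charts so that $x_2,\dots,x_n$ are constant on the $v$-fibers. Then $\mu_v^\perp=0$, divided by the weight $\varrho$ of the fiber, is a smooth family of elliptic equations in the charts. Its linearization is a multiple of
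$$\nabla^*\nabla+(\operatorname{ad}\Phi_v)^*\operatorname{ad}\Phi_v,$$
acting on trace-free self-adjoint endomorphisms. This operator is self-adjoint, and it is injective by irreducibility. So the implicit function theorem applies.

For very general $z$, the curve $z+Ev$ avoids the intersections of essential divisors and the proper closed subsets of these divisors where splitting fails. The restriction of $M$ to this curve is simple. On every fiber over it, Proposition 3.4 gives an admissible metric with $\mu_v^\perp=0$. We rescale it to have determinant $h_{\det}$, so that $\mu_v=0$. The resulting monopole is irreducible by Schur's lemma. ∎

The following proposition is the main step.

**Proposition 3.6.** *Let $v,v'$ be independent good vectors. Then $h_v=h_{v'}$ on $X_v\cap X_{v'}$, and the restriction of $\sigma(h_v)$ to the plane spanned by $v,v'$ vanishes.*

*Proof.* Let $Y$ be the canonical slice through $[\ell(z),z]$ in the directions $v,v'$, where $z$ is very general. Such points are dense in $X$, because we may translate them by all torsion points of $X$. By continuity it suffices to prove both statements on $Y$.

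Almost every $v$-fiber in $Y$ is one of the fibers of Lemma 3.5, and likewise for $v'$. The restriction of $M$ to $Y$ is simple, since its restriction to a very general $v$-fiber is. Perturb its canonical family by Lemma 2.9, and let $h_\varepsilon$ be the metric given by Proposition 3.4. We let $\varepsilon\to0$ along a sequence.

*Step 1: $\sigma^\perp(h_\varepsilon)\to0$ in $L^1(Y)$.* We have
$$\operatorname{Pf}(\sigma^\perp(h_\varepsilon))=\operatorname{Pf}(\sigma(h_\varepsilon))-\tfrac1r\operatorname{Pf}(\sigma(\det h_\varepsilon)).$$
By Proposition 3.1 and Lemma 2.9, its integral is $O(\varepsilon)$.

At a given point, choose a unimodular basis of $\mathbb R^2$ in which $G$ is scalar. In this basis the equation reads $\mu_{22}^\perp=-\mu^\perp_{11}$, so
$$-\operatorname{Pf}(\sigma^\perp)=|\mu^\perp_{11}|^2+|\mu^\perp_{12}|^2+|\nu^\perp_{12}|^2 .$$
Since $G\ge1$, returning to the original basis gives $|\sigma^\perp|^2\le-C\operatorname{tr}G\cdot\operatorname{Pf}(\sigma^\perp)$. The integral of $\operatorname{tr}G$ does not depend on $\varepsilon$. By the Cauchy–Schwarz inequality,
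$$\|\sigma^\perp(h_\varepsilon)\|_{L^1(Y)}=O(\varepsilon^{1/2}).\tag{3.3}$$

*Step 2: an estimate on the fibers.* Let $\delta_\varepsilon=\delta(h_v,h_\varepsilon)$, and let $\Pi_\varepsilon$ be the corresponding normalized endomorphism. We claim that on almost every $v$-fiber $T'\subset Y$,
$$\|\bar D_v\Pi_\varepsilon\|^2_{L^2(T')}+\|\delta_\varepsilon-\bar\delta_\varepsilon\|_{L^1(T')}\le C\big(\varepsilon+\|\mu_v^\perp(h_\varepsilon)\|_{L^1(T')}\big).\tag{3.4}$$
Here the bar denotes the mean over $T'$, and $C$ is independent of $T'$ and $\varepsilon$.

On $T'$ the two families agree outside a fixed number of segments $I$ in the $t$-direction, each of length $O(\varepsilon)$. Both metrics are admissible for their own families. In the frames of Section 2.5 their Gram matrices and inverses grow at most like a fixed power of $d(\cdot,I)^{-1}$. Hence, near $I$,
$$\delta_\varepsilon\le C_0\log d(\cdot,I)^{-1}+O(1).$$
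The constant $C_0$ depends only on the fixed chains of lattices. The bounded term may depend on $T'$ and $\varepsilon$.

Let $U$ be the sum of the potentials $U_{I'}$, where $I'$ is the segment with the same midpoint as $I$ and twice its length. Then $f=\delta_\varepsilon-C_0U$ is bounded above. Outside the segments, Lemma 2.1 gives
$$\Delta_vf\ge|\bar D_v\Pi_\varepsilon|^2-g,\qquad g=|\mu_v^\perp(h_\varepsilon)|+C\varepsilon .$$
By Lemma 2.8 we have $g\in L^2(T')$, so $g$ has a bounded potential. Segments are polar in dimension three, so the inequality holds on all of $T'$ in the sense of distributions.

Thus $\Delta_vf+g$ is a positive measure of mass $\int g$ that dominates $|\bar D_v\Pi_\varepsilon|^2$. The Green function bounds $\|f-\bar f\|_{L^1}$ by $C\int g$, and $\|U\|_{L^1}=O(\varepsilon)$. This proves (3.4).

*Step 3: the two metrics agree.* By (3.3), after passing to a subsequence, the right side of (3.4) tends to zero on almost every fiber. On such a fiber the $\Pi_\varepsilon$ are bounded and self-adjoint. Hence they are locally bounded in $L^2_1$. Every limit is a self-adjoint mini-holomorphic endomorphism of trace one. By irreducibility it equals $1/r$.

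So $\delta(h_v,h_\varepsilon)\to0$ in measure on $Y$. The same argument applies to $v'$. Since $h_v$ and $h_{v'}$ have the same determinant, they agree almost everywhere on $Y$. By continuity they agree wherever both are defined.

*Step 4: smooth convergence.* We now know that (3.4) holds for the same function $\delta_\varepsilon$ in both directions. By (3.3), this function differs from each of its two fiberwise means by a quantity that tends to zero in $L^1(Y)$.

The projections along the two directions together form a finite covering $Y\to T\times T$, so the two means are functions of independent variables. Hence $\|\delta_\varepsilon-c_\varepsilon\|_{L^1(Y)}\to0$ for some constants $c_\varepsilon$. By Step 3, $c_\varepsilon\to0$.

On compact subsets of $Y\cap X_v$, the coefficients of $\mathcal L$ converge smoothly as $\varepsilon\to0$, and $\mathcal L\delta_\varepsilon\ge-C$. So $\delta_\varepsilon$ is locally uniformly bounded. By (B), after normalizing determinants, a subsequence of the $h_\varepsilon$ converges smoothly to $h_v$. Now (3.3) gives $\sigma^\perp(h_v)=0$ on $Y\cap X_v$. The trace part vanishes because $\det h_v=h_{\det}$. ∎

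**Proposition 3.7.** *The metrics $h_v$ extend to a single smooth metric on $V$ over $X\setminus Z$. It defines a Dirac-type monopole.*

*Proof.* For $n=1$ this is Lemma 3.5. Let $n\geq2$. Fix a good vector $v_0$, and put $\Omega=X_{v_0}$ and $h=h_{v_0}$. By Lemma 2.6 there is a basis of $\mathbb Q^n$ consisting of good vectors. Proposition 3.6 then gives $\sigma(h)=0$ on $\Omega$.

We first bound $\Phi$. Fix a closed ball of radius $2\rho$ in $\Omega$. The subtorus $T\otimes v$ is $\rho$-dense in $X$ as soon as $v$ is orthogonal to no nonzero integer vector of norm at most some constant $C(\rho)$. So we can choose $n$ independent good vectors with this property.

Let $v$ be one of them, and let $T'$ be a fiber as in Lemma 3.5. Then $|\Phi_v|\le C$ on a ball of fixed radius in $T'$. The norm of the Higgs field of a monopole is subharmonic, and Lemma 2.8 describes its poles. So, for a constant $C_1$ independent of $T'$, the function
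$$f=|\Phi_v|-C_1\sum_{y\in T'\cap Z}\mathcal G(\cdot-y)$$
is bounded above and satisfies $\Delta_vf\ge-C$.

It follows that $f\le\bar f+C$ and $\|f-\bar f\|_{L^1}\le C$. The bound on the ball gives $\bar f\le C$. Using all $n$ vectors and continuity, we obtain
$$|\Phi|\le C\,d(x,Z)^{-1}\quad\text{on }\Omega.\tag{3.5}$$
If $Z$ is empty, the distance is to be read as $1$.

Next we show that $h$ is bounded near any point $x=[s,z]\notin Z$. Let $\mathcal C\subset\mathbb R^n$ be the chamber containing $s$ of the walls for the essential divisors through $z$. It is an open convex cone with vertex $\ell(z)$, and the image of $\mathcal C\times\{z\}$ in $X$ avoids $Z$.

Let $J\subset E^n$ be the closure of $\mathbb Z^n\eta$ in the classical topology. Since $\mathcal C$ contains arbitrarily large balls, the image of $\mathcal C\times\{z\}$ is dense in the image of $\mathbb R^n\times(z+J)$.

Finitely many translates of any nonempty open subset of $z+J$ cover this Zariski dense set. So no proper subvariety contains such an open subset. By Baire's theorem, $z+J$ contains very general points. Hence $[s',z]\in\Omega$ for some $s'\in\mathcal C$.

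The segment from $[s,z]$ to $[s',z]$ stays away from $Z$. Nearby segments over very general points of $E^n$ lie in $\Omega$. Integrate $H^{-1}\partial_{t_i}H=2\sqrt{-1}\Phi_i$ along them and use (3.5). This bounds $H$ and $H^{-1}$ on a dense subset of $\Omega$ near $x$, and hence on all of $\Omega$ near $x$.

Outside $Z$, the complement of $\Omega$ lies in countably many submanifolds of codimension at least two. The determinant of $h$ is already smooth. By Lemma 2.2 on the flat lift, $h$ extends smoothly over $x$. The equation $\sigma=0$ and the bound (3.5) persist by continuity. ∎

### 3.5 The main theorem

**Theorem 3.8.** *The functor of Section 3.2 is an equivalence of tensor categories from Dirac-type monopoles singular along $\Lambda$-arrangements to semisimple difference modules. The monopole corresponding to $M$ is smooth outside $Z(M)$.*

*Proof.* By Proposition 3.3, it remains to construct a monopole for each simple module $M$. We use induction on the rank. If $M$ is strongly simple, Proposition 3.7 applies.

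Otherwise some $\phi^*M$ is not simple. The abelian group
$$\{(m,y)\in\mathbb Z^n\times E^n\mid\phi(y)=m\eta\}$$
acts semilinearly on $\phi^*M$. This action contains both the action of $\mathbb Z^n$ and the Galois action of $\ker\phi$. The group preserves the socle of $\phi^*M$, which therefore descends to a nonzero submodule of $M$. Hence $\phi^*M$ is semisimple, and its simple summands have smaller rank.

By induction, $\phi^*V$ has a metric $h'$ that defines a Dirac-type monopole on $X\setminus\phi^{-1}Z(M)$. For a deck transformation $g$ of $\phi:X\to X$, the metric $g^*h'$ has the same property. By full faithfulness, the identity of $\phi^*M$ is a morphism between these monopoles. So they have the same $\nabla$ and $\Phi$.

The metric $\sum_gg^*h'$ is then parallel for $\nabla$ and makes $\Phi$ skew-Hermitian. It defines an invariant Dirac-type monopole. Since the equation $\sigma=0$ is invariant under $GL_n(\mathbb R)$, this monopole descends to $V$. ∎

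**Corollary 3.9.** *Let $M$ be semisimple and let $N\subset\mathbb Z^n$ be saturated. If $z+E\otimes N$ lies in no essential divisor, then the restriction of $M$ to it is semisimple.*

*Proof.* Each hyperplane of $Z(M)$ is either disjoint from the canonical slice through $[\ell(z),z]$ or transverse to it. So the monopole of $M$ restricts to a Dirac-type monopole on this slice, singular along a $\Lambda$-arrangement. Its difference module is the restriction of $M$. Now apply Proposition 3.3. ∎

Let $\Lambda_0\subset T$ be a countable subgroup. All but countably many lines $\xi\subset\mathbb R^3$ through the origin meet the preimage of $\Lambda_0$ only in $0$. Taking such a line as the $t$-axis, we obtain a pair $(E_\xi,\eta_\xi)$ and the subgroup $\Lambda_\xi=\{c\mid[s,c]\in\Lambda_0\text{ for some }s\}$ of $E_\xi$.

**Corollary 3.10.** *Consider the semisimple difference modules for $(E_\xi,\eta_\xi)$ whose essential divisors $D(u,c)$ all have $c\in\Lambda_\xi$. Their tensor category is independent of $\xi$ up to equivalence. It is equivalent to the category of Dirac-type monopoles singular along hyperplanes $Z(u,p)$ with $p\in\Lambda_0$.*

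*Proof.* By the choice of $\xi$, sending $c$ to the number $s$ with $[s,c]\in\Lambda_0$ defines a homomorphism $\Lambda_\xi\to\mathbb R$. It takes $\eta_\xi$ to $1$. Since $\mathbb R$ is divisible, it extends to a homomorphism $\ell$ on $E_\xi$, and then $\Lambda_0\subset\Lambda$. Theorem 3.8 gives the stated equivalence with monopoles. The equations (1.1) and the Dirac condition do not involve $\xi$. ∎

Any arrangement is defined over some countable $\Lambda_0$. So Corollary 3.10 classifies all Dirac-type monopoles on $X$.
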